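\documentclass{amsart}
\usepackage{amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Optimal error in the LDP for mean field particle systems]{Optimal Error Bounds in the Large Deviation Principle for Finite-State Mean Field Interacting Particle Systems}
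\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the size of the error in the large deviation principle of Dupuis, Ramanan and Wu for $n$ mean field particles on a finite state space, several of which may jump at once. For Lipschitz rates and Lipschitz functionals of the path of the empirical measure, the logarithm of the Laplace functional is within $O(n^{1/3})$ of its variational approximation, and this order is attained in every such system. For the probability of passing from one lattice point to another, the error is $O(n^{(2-\alpha)/(2+\alpha)}+\log n)$ when the rates are of class $C^\alpha$, $0<\alpha\le2$, and this is optimal for each $\alpha$. In particular, for smooth rates the transition probabilities are determined up to polynomial factors. The estimates are uniform up to the boundary of the simplex, where the jump rates vanish, and they need no restriction on the form of the simultaneous jumps.
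\end{abstract}
\maketitle

\section{Introduction}

Consider $n$ particles that take values in a finite set and change state in groups of at most $K$, at rates that depend on the empirical measure $\mu^n$ of the whole population. Such models describe spin systems, loss networks with rerouting, and closed systems of chemical reactions. Dupuis, Ramanan and Wu \cite[Theorem 3.9]{DRW} proved that $\mu^n$ satisfies a sample path large deviation principle (LDP) with the usual action $I$ as rate function. They assumed Lipschitz rates, an ergodicity condition, and a restriction on the simultaneous jumps. Under a stronger ergodicity condition they also found the decay rate $J(x,y)$ of the probability of going from $x$ to $y$ \cite[Theorem 3.12]{DRW}. Both results leave an unspecified error $o(n)$ in the exponent.

In this paper we find the true order of that error. Suppose that the rates converge at speed $1/n$. We show that for Lipschitz rates and bounded Lipschitz $F$,
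\[
\log \E_x e^{-nF(\mu^n)}=-n\inf_{\gamma(0)=x}\{F(\gamma)+I(\gamma)\}+O(n^{1/3}),
\]
and that for rates of class $C^\alpha$, $0<\alpha\le 2$,
\[
\log\Pp_x(\mu^n(1)=y)=-nJ(x,y)+O\big(n^{\frac{2-\alpha}{2+\alpha}}+\log n\big).
\]
Neither error term can be reduced. The bound $\Pp_x(\mu^n(1)=y)\le n^Ce^{-nJ(x,y)}$ already holds for Lipschitz rates. Under the respective ergodicity conditions of \cite{DRW} the estimates are uniform over all lattice points of the closed simplex.

Sample path LDPs for mean field systems go back to \cite{DG} for diffusions, and to \cite{Le,BS} for jumps of single particles. Vanishing rates have been treated under various conditions in \cite{SW,Kr,ADE,PR,AAPR}. Our accessibility condition is a form of the absence of siphons used in \cite{ADE}, and is close to the escape sequences of \cite{AAPR}. All these results are qualitative. The closest quantitative results we know concern control problems. Cecchin \cite{Ce} obtained the rate $n^{-1/2}$ for finite-state mean field control, which on our scale is an error $n^{1/2}$. Chaintron and Daudin \cite{CD} and Cirant and Goffi \cite{CG} found the optimal vanishing viscosity rate $\varepsilon|\log\varepsilon|$ for uniformly convex Hamilton--Jacobi equations, which is the analogue for nondegenerate diffusions of our $\log n$. Munoz \cite{Mu} found optimal rates for mean field control of diffusions with Lipschitz costs. These works do not cover simultaneous jumps, path functionals, or a prescribed endpoint on the boundary.

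The exponent $1/3$ comes from a simple balance. Confining the jump counts to a tube of width $m$ costs $n/m^2$, and a Lipschitz functional varies by $m$ across the tube. The main difficulty is the boundary, where the logarithms of the rates are not Lipschitz and the tube has to narrow. We show that a nearly optimal path sends few jumps through sparsely occupied states, so that the narrowing costs no more than the bulk. The proof refines the convex perturbation of \cite[Lemma 8.1]{DRW} by recording how much it \emph{lowers} the action. The upper bound on path space then uses a multiscale shrinkage in the spirit of soft thresholding \cite{DJ}. The lower bounds use a randomized rounding of the optimal path. The local upper bound uses a lattice form of the fact that an entropic interpolation costs at least as much as the transport along its current velocity \cite{CGP}; related entropy identities appear in \cite{CD,CG}.

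Section \ref{s:model} describes the model and Section \ref{s:main} states the results. Section \ref{s:action} contains the perturbation argument. The upper bound on path space is proved in Section \ref{s:upper}, the lower bounds in Section \ref{s:lower}, and the local upper bound in Section \ref{s:local}. Section \ref{s:opt} establishes optimality.

\section{The Interacting Particle Systems}\label{s:model}

\subsection{Model description}

Let $\cX=\{1,\dots,d\}$, let $\cS\subset\R^d$ be the simplex of probability vectors, and let $\cS_n=\cS\cap\frac1n\Z^d$. We write $\|\cdot\|$ for the Euclidean norm and $|\cdot|$ for the $\ell^1$ norm.

There is a finite nonempty set $\cR$ of transition types. A transition of type $r$ replaces a group of particles with occupation numbers $a_r\in\Z_+^d$ by one with occupation numbers $b_r\in\Z_+^d$. Here $|a_r|=|b_r|\le K$ and $v_r\doteq b_r-a_r\neq0$. Let $V$ be the matrix with columns $v_r$, and write $i\in r$ if $a_{ri}+b_{ri}>0$. The empirical measure $\mu^n$ jumps from $x$ to $x+v_r/n$ at rate $n\lambda^n_r(x)$. The rates and their limits are
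\[
\lambda_r^n(x)=\Gamma^n_r(x)\prod_{i=1}^d\prod_{l=0}^{a_{ri}-1}\Big(x_i-\frac ln\Big),\qquad
\lambda_r(x)=\Gamma_r(x)\prod_{i=1}^dx_i^{a_{ri}}.
\]
In \cite{DRW} a type is a pair $(\mathbf i,\mathbf j)$ of $k$-tuples, and $\Gamma_r^n=n^{k-1}\Gamma^{k,n}_{\mathbf{ij}}/k!$. The following assumption is in force throughout. It corresponds to \cite[Assumption 3.1]{DRW}.

\begin{assumption}\label{a:pos}
The functions $\Gamma_r$ on $\cS$ and $\Gamma_r^n$ on $\cS_n$ take values in $[c_0,1/c_0]$ for some $c_0>0$.
\end{assumption}

We set $\delta_n\doteq\max_r\max_{\cS_n}|\Gamma^n_r-\Gamma_r|$. The time interval is $[0,1]$; other intervals are obtained by scaling the rates. With $\ell(q)=q\log q-q+1$, define
\[
L(x,\beta)\doteq\inf_{q\ge0:\,Vq=\beta}\sum_r\lambda_r(x)\,\ell\Big(\frac{q_r}{\lambda_r(x)}\Big),\qquad I(\gamma)\doteq\int_0^1L(\gamma,\dot\gamma)\,dt,
\]
with $I(\gamma)=\infty$ unless $\gamma$ is absolutely continuous. If $\lambda_r(x)=0$, the summand is $0$ for $q_r=0$ and $\infty$ otherwise. By the log-sum inequality, $I$ is the rate function of \cite{DRW}. Finally, let
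\[
J(x,y)\doteq\inf\{I(\gamma):\gamma(0)=x,\ \gamma(1)=y\}.
\]

\subsection{Examples}

\begin{example}
The Curie--Weiss dynamics \cite[Example 2.6]{DRW} has $\delta_n=O(1/n)$, and its rates are Lipschitz but not differentiable.
\end{example}

\begin{example}
In the rerouting network \cite[Example 2.7]{DRW}, the rate at which two links are seized is proportional to the fraction of full links. Since $a_r$ and $b_r$ may overlap, we can count the full link as a third member of the group. Then each $\Gamma_r$ is a positive constant and $\delta_n=O(1/n)$.
\end{example}

\section{Main Results}\label{s:main}

\subsection{Assumptions on the endpoints}

\begin{definition}
A set $U\subset\cX$ is \emph{closed} if $\operatorname{supp}a_r\subset U$ implies $\operatorname{supp}b_r\subset U$. A set \emph{generates} if the only closed set containing it is $\cX$. It \emph{co-generates} if it generates after $a_r$ and $b_r$ are exchanged for all $r$.

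Let $\eta\in(0,1)$. A point $x\in\cS$ is \emph{$\eta$-active} if $\{i:x_i\ge\eta\}$ generates. A pair $(x,y)\in\cS_n^2$ is \emph{$\eta$-admissible} if $x$ is $\eta$-active, $\{i:y_i\ge\eta\}$ co-generates, $y-x=Vq$ for some $q\in[\eta,1/\eta]^\cR$, and
\begin{equation}\label{lattice}
n(y-x)\in V\Z^\cR .
\end{equation}
\end{definition}

Condition \eqref{lattice} is necessary for $y$ to be reachable from $x$. Every interior point is $\eta$-active for some $\eta$, whatever the transitions are. For ergodic systems one $\eta$ serves for all points.

\begin{lemma}\label{l:erg}
(i) If every singleton generates, then every $x\in\cS$ is $1/d$-active. This holds for the $K$-ergodic systems of \cite{DRW}.

(ii) If every singleton generates and co-generates, then there is $\eta>0$ such that every pair satisfying \eqref{lattice} is $\eta$-admissible. If the one-particle transitions are irreducible, as in \cite[Assumption 3.11]{DRW}, this applies to all pairs in $\cS_n^2$.
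\end{lemma}

\begin{proof}
Part (i) is immediate from the definitions. For (ii), suppose that $f\in\R^d$ satisfies $\langle f,v_r\rangle\ge0$ for all $r$. The set of states where $f$ is maximal is closed, so $f$ is constant. By Farkas' lemma, the $v_r$ positively span $\{\beta:\sum_i\beta_i=0\}$. Hence $y-x-V\one=Vq'$ with $q'\ge0$ bounded uniformly in $x,y$, and we take $q=\one+q'$. Irreducible one-particle transitions span all integer vectors with zero sum over $\Z$, which gives the last assertion.
\end{proof}

Some condition is needed at each end. If the only transition is $(1,2)\to(2,2)$, the process started at $(1,0)$ never moves, although paths of finite action leave that point. If the transitions are $1\to2$ and $(2,2)\to(2,1)$, the point $(1,0)$ cannot be reached from any other, although $J$ is finite.

\subsection{The estimate on path space}

Functionals $F$ on $D([0,1]:\cS)$ are assumed Borel measurable. Their Lipschitz constants refer to the uniform norm.

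\begin{theorem}\label{t:path}
Given $\eta$ and $M$, there are $C$ and $n_0$, depending only on $(a_r,b_r)_{r\in\cR}$, $c_0$, $\eta$ and $M$, with the following property. Let $n\ge n_0$ and $1\le\Lambda\le n/(\log n)^9$. Suppose that the $\Gamma_r$ and $F:D([0,1]:\cS)\to[0,M]$ are $\Lambda$-Lipschitz. Then for every $\eta$-active $x\in\cS_n$,
\[
\Big|\log\E_xe^{-nF(\mu^n)}+n\inf_{\gamma(0)=x}\{F(\gamma)+I(\gamma)\}\Big|\le C\big((\Lambda^2n)^{1/3}+n\delta_n\big).
\]
If $(x,y)$ is $\eta$-admissible, the same bound holds with the expectation restricted to $\{\mu^n(1)=y\}$ and the infimum restricted to $\gamma(1)=y$.
\end{theorem}

\subsection{A locally uniform refinement}

\begin{theorem}\label{t:local}
Let $C,n_0,n,\Lambda$ be as in Theorem \ref{t:path}, with $C$ and $n_0$ enlarged if necessary. Let the $\Gamma_r$ be $\Lambda$-Lipschitz and let $(x,y)$ be $\eta$-admissible.

(a) We have $\log\Pp_x(\mu^n(1)=y)\le-nJ(x,y)+C(\Lambda+\log n+n\delta_n)$.

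(b) If also the gradients $\nabla\Gamma_r$ are $\Lambda^2$-Lipschitz, then
\[
\log\Pp_x(\mu^n(1)=y)\ge-nJ(x,y)-C(\Lambda+\log n+n\delta_n).
\]
\end{theorem}

We say that a function on $\cS$ is of class $C^\alpha$ if it extends to an $\alpha$-H\"older function on $\R^d$ when $\alpha\le1$, or to a function with $(\alpha-1)$-H\"older gradient when $1<\alpha\le2$.

\begin{corollary}\label{c:holder}
Suppose that the $\Gamma_r$ are of class $C^\alpha$, $0<\alpha\le2$, and that $\delta_n=O(1/n)$. Then, uniformly over $\eta$-admissible pairs,
\[
\log\Pp_x(\mu^n(1)=y)=-nJ(x,y)+O\big(n^{\frac{2-\alpha}{2+\alpha}}+\log n\big).
\]
\end{corollary}

\begin{proof}
Changing the $\Gamma_r$ by at most $\varepsilon\le c_0/2$ changes the infima in the two theorems by at most $C\varepsilon$; see \eqref{action} and \eqref{mass} below. So we may smooth the $\Gamma_r$ at the price of adding $\varepsilon$ to $\delta_n$. Convolve with an even mollifier at scale $h=n^{-2/(2+\alpha)}$. Then $\varepsilon=O(h^\alpha)$, and Theorem \ref{t:local} applies with $\Lambda=O(h^{\alpha/2-1})$. Both $nh^\alpha$ and $h^{\alpha/2-1}$ equal $n^{(2-\alpha)/(2+\alpha)}$.
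\end{proof}

\begin{remark}\label{r:ldp}
The theorems contain the qualitative results. Suppose only that the $\Gamma_r$ are continuous and $\delta_n\to0$. Approximate the $\Gamma_r$ by Lipschitz functions as above. By Remark \ref{r:cont}, the infima are continuous in the endpoints. Hence the Laplace limit holds for all bounded Lipschitz $F$ whenever $\mu^n(0)\to x$ and the support of $x$ generates. Since $I$ has compact level sets \cite{DEW}, this is the sample path LDP \cite[Corollary 1.2.5]{DE}. In the same way, $n^{-1}\log\Pp_{x_n}(\mu^n(1)=y_n)\to-J(x,y)$ along $\eta$-admissible pairs converging to $(x,y)$. Assumption 3.8 of \cite{DRW}, on the simultaneous jumps, is not used.

The setting of \cite{DRW} also permits extra types whose rates $\Gamma^n_r$ tend to zero uniformly. Forbidding them costs a factor $e^{-o(n)}$, so our lower bounds persist with an additional error $o(n)$. The qualitative upper bounds in that setting are those of \cite{DEW} and \cite[Section 6]{DRW}.
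\end{remark}

\subsection{Optimality}

\begin{theorem}\label{t:opt}
(a) Take any system with Lipschitz $\Gamma_r$ and $\delta_n=O(1/n)$, and any $\eta>0$. There is $c>0$ such that the following holds for large $n$, all $1\le\Lambda\le n/(\log n)^9$, and all $x\in\cS_n$ with $\min_ix_i\ge\eta$. Some $\Lambda$-Lipschitz $F$ with values in $[0,1]$ satisfies
\[
\log\E_xe^{-nF(\mu^n)}+n\inf_{\gamma(0)=x}\{F(\gamma)+I(\gamma)\}\le-c(\Lambda^2n)^{1/3}.
\]

(b) For each $\alpha\in(0,2]$ there is an irreducible system with $d=2$, $K=1$, $\delta_n=0$ and $\Gamma_r$ of class $C^\alpha$ such that, for $x=(\frac12,\frac12)$, some $c>0$ and all large even $n$,
\[
\log\Pp_x(\mu^n(1)=x)+nJ(x,x)\le-c\big(n^{\frac{2-\alpha}{2+\alpha}}+\log n\big).
\]
\end{theorem}

Thus Theorem \ref{t:path} is sharp in both $n$ and $\Lambda$ for every system, while Corollary \ref{c:holder} is sharp as a statement about each class $C^\alpha$.

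\section{Properties of the Action}\label{s:action}

We treat two cases together. In the \emph{free} case $x$ is $\eta$-active and the endpoint is unconstrained. In the \emph{pinned} case $(x,y)$ is $\eta$-admissible and the endpoint is $y$. Let $Z$ be the expectation in Theorem \ref{t:path}, and let $S$ be $n$ times the infimum. Theorem \ref{t:local} concerns the pinned case with $F=0$. Until Section \ref{s:opt}, the constants $c,C$ depend only on the data listed in Theorem \ref{t:path}, and $n$ is large.

We measure everything in numbers of particles. Let $N_r(t)$ count the transitions of type $r$ up to time $t$, so that $X\doteq n\mu^n=nx+VN$. Extend $\Gamma_r$ and $F$ by composing with the nearest-point projection onto $\cS$. For $0\le B\le n$ put
\[
\lambda_{r,B}(z)\doteq\Gamma_r(z/n)\prod_i\Big(\frac{z_i+B}n\Big)^{a_{ri}},\qquad\hat\lambda_r(z)\doteq\lambda^n_r(z/n).
\]
On the set where $\sum_iz_i=n$ and $z_i\ge-B/2$, the function $\lambda_{r,B}$ is bounded and $C\Lambda/n$-Lipschitz. On $n\cS_n$,
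\begin{equation}\label{hat}
\hat\lambda_r\le e^{C\delta_n}\lambda_{r,B},\qquad|\hat\lambda_r-\lambda_{r,B}|\le C\big(\delta_n+(B+1)/n\big).
\end{equation}

A \emph{$B$-flow} is an absolutely continuous, coordinatewise nondecreasing $w:[0,1]\to\R_+^\cR$ with $w(0)=0$ whose \emph{trajectory} $z=nx+Vw$ satisfies $z_i\ge-B/2$ for all $i$. Its action is
\begin{equation}\label{action}
A_B(w)\doteq\sum_r\int_0^1\Big(\dot w_r\log\frac{\dot w_r}{n\lambda_{r,B}(z)}-\dot w_r+n\lambda_{r,B}(z)\Big)dt .
\end{equation}
A measurable choice of the minimizer in $L$ shows that $nI(\gamma)$ is the infimum of $A_0$ over $0$-flows with trajectory $n\gamma$. For $0$-flows we have $A_B\le A_0+CB$. Since $q\le\ell(q)+e-1$, every $B$-flow satisfies
\begin{equation}\label{mass}
|w(1)|\le A_B(w)+Cn .
\end{equation}

\subsection{A path through the interior}

The geometric repetition in the next proof is taken from \cite[Lemma 4.8]{DRW}.

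\begin{lemma}\label{l:guide}
There are constants $\theta\in(0,1)$ and $p_0\in\mathbb N$, and vectors $q^1,q^2,q^3\in[0,C]^\cR$, with the following properties.

(i) All coordinates of $q^2$, of $u^1\doteq x+Vq^1$ and of $u^2\doteq u^1+Vq^2$ are at least $\theta$. In the free case $q^3=0$. In the pinned case $u^2+Vq^3=y$.

(ii) If $s\le n$ is a multiple of $p_0$, then $sq^1$ and $sq^3$ are integer vectors. The transitions counted by $sq^1$ can be performed in some order starting from $nx$. In the pinned case, those counted by $sq^3$ can be performed in some order ending at $ny$.
\end{lemma}

\begin{proof}
Let $U=\{i:x_i\ge\eta\}$. List the other states as $i_1,\dots,i_p$ so that some type $r_j$ has its inputs in $U\cup\{i_1,\dots,i_{j-1}\}$ and has $i_j$ among its outputs. Form the word in which $r_j$ is repeated $(K+1)^{p-j}$ times, for $j=1,\dots,p$ in turn. Its count vector $\omega$ has $|\omega|\le(K+1)^d$.

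State $i_j$ is not used in the first $j$ stages and receives at least $(K+1)^{p-j}$ particles in stage $j$. Later stages use at most $K\sum_{j'>j}(K+1)^{p-j'}=(K+1)^{p-j}-1$ of them. So the word can be performed as long as the states in $U$ are not exhausted, and it adds a particle to every state outside $U$. Take $p_0\ge4K(K+1)^d/\eta$ and $q^1=\omega/p_0$. Then $u^1_i\ge1/p_0$ for all $i$, and $s/p_0$ repetitions use at most $n\eta/4$ particles from $U$.

In the free case let $q^2$ be a small constant vector. In the pinned case obtain $q^3$ by the same construction for $y$ and the reversed transitions. Then put $q^2=q-q^1-q^3$, whose coordinates are at least $\eta/2$.
\end{proof}

The polygonal path through $x,u^1,u^2$ (and $y$) has bounded action, because $\log(1/t)$ is integrable at $0$. Hence $0\le S\le Cn$. By \eqref{mass}, and because the total jump rate is at most $Cn$, we can fix a constant $C_1$ such that
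\begin{equation}\label{C1}
A_0(w)\le S+1\ \Longrightarrow\ |w(1)|\le C_1n/2,\qquad\Pp(|N(1)|>C_1n/2)\le e^{-S}.
\end{equation}

\subsection{Perturbation argument}

The next lemma sets aside $s$ particles and spreads them over all the states. The second term in \eqref{pert} is the resulting gain.

\begin{lemma}\label{l:pert}
There is $c_1>0$ with the following property. Let $B>0$, $2B/\theta\le s\le n/2$ and $\rho=s/n$. Let $w$ be a $B$-flow with $|w(1)|\le C_1n$ and $A_B(w)<\infty$. Let $\zeta\in\R^\cR$ satisfy $|\zeta|\le c_1s$ and, in the pinned case, $(1-\rho)(z(1)-ny)+V\zeta=0$. Then there is a $0$-flow $\tilde w$, with trajectory $\tilde z$, such that
\[
\tilde w(1)=(1-\rho)w(1)+s(q^1+q^2+q^3)+\zeta,\qquad\|\tilde z-z\|_\infty\le Cs,
\]
and
\begin{equation}\label{pert}
A_0(\tilde w)+\frac12\sum_{r,i}a_{ri}\int_0^1\log\Big(1+\frac{\theta s}{2(z_i+B)}\Big)dw_r\le A_B(w)+Cs\Big(\Lambda+\log\frac ns\Big).
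\end{equation}
In the pinned case $\tilde z(1)=ny$. Moreover, there are times $t_0<t_1$ with $\tilde w(t_0)=sq^1$ and $\tilde w(1)-\tilde w(t_1)=sq^3$, such that $\tilde z_i\ge\theta s/2$ on $[t_0,t_1]$ for all $i$. We have $t_0=0$ if $q^1=0$, and $t_1=1$ if $q^3=0$.
\end{lemma}

\begin{proof}
Write $w=g\circ\sigma$, where $\sigma=|w|$ is the clock and $g$ is a curve with $|g'|=1$. Let $\chi(p)=p\log(p/n)-p$, a convex function bounded below by $-n$. Then
\begin{equation}\label{three}
A_B(w)=\int_0^1\chi(\dot\sigma)\,dt+\int_0^{\sigma(1)}\sum_rg_r'\log\frac{g'_r}{\lambda_{r,B}(nx+Vg)}\,du+n\int_0^1\sum_r\lambda_{r,B}(z)\,dt .
\end{equation}

The new curve $\tilde g$, also parametrized by $\ell^1$ length, is a concatenation of four pieces: the segment with increment $sq^1$, the curve $(1-\rho)g$, the segment with increment $sq^2+\zeta$, and the segment with increment $sq^3$. Choose $c_1$ so that $|\zeta|$ and $|V\zeta|$ are at most $\theta s/4$. The three segments have total length $l_0\in(0,Cs]$. Put
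\[
\tilde\sigma(t)=(1-\rho)\sigma(t)+l_0t,\qquad\tilde w=\tilde g\circ\tilde\sigma .
\]
Let $t_0$ and $t_1$ be the times at which the first piece ends and the last piece begins. Since $\tilde g$ is $1$-Lipschitz, $|\tilde w-(1-\rho)w|\le Cs$, and hence $\|\tilde z-z\|_\infty\le Cs$.

Along the second piece a point $z$ of the old trajectory is replaced by $z^*=(1-\rho)z+su^1$. Since $\theta s\ge2B$,
\begin{equation}\label{star}
z_i^*\ge\theta s/2,\qquad z^*_i\ge(1-\rho)(z_i+B+\theta s/2).
\end{equation}
The third piece ends at $(1-\rho)z(1)+su^2+V\zeta$, whose coordinates are also at least $\theta s/2$. In the pinned case this point is $(1-\rho)ny+su^2$, so the fourth piece ends at $ny$. At a fraction $\tau$ of the way along any of the three segments, all coordinates are at least $\theta s\min(\tau,1-\tau)/2$. In particular $\tilde w$ is a $0$-flow.

We now compare the three terms of \eqref{three}. By convexity,
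\[
\int\chi(\dot{\tilde\sigma})\,dt\le(1-\rho)\int\chi(\dot\sigma)\,dt+\rho\chi(l_0/\rho)\le\int\chi(\dot\sigma)\,dt+Cs .
\]
The third term changes by at most $C\Lambda s$. To the second term, the three segments contribute at most $Cs(1+\log(n/s))$, by the lower bound on the coordinates just given. On the remaining piece, \eqref{star} gives
\[
\log\lambda_{r,0}(z^*)\ge\log\lambda_{r,B}(z)-C\Lambda\rho+\sum_ia_{ri}\log\Big(1+\frac{\theta s}{2(z_i+B)}\Big).
\]
The integral over this piece carries a factor $1-\rho\ge\frac12$. The old second term is at least $-Cn$, so multiplying it by $1-\rho$ raises it by at most $Cs$. Adding these estimates gives \eqref{pert}.
\end{proof}

\begin{remark}\label{r:cont}
Lemma \ref{l:pert} uses neither \eqref{lattice} nor that $x,y\in\cS_n$. Suppose that the endpoints move by at most a small $\varepsilon$ and still satisfy the other conditions. A nearly optimal $0$-flow for the old endpoints is then a $B$-flow for the new ones with $B=Cn\varepsilon$, and its action rises by at most $C\Lambda B$. The lemma, with $s=2B/\theta$ and a suitable $\zeta$ of size $O(n\varepsilon)$, shows that $S/n$ changes by at most $C\varepsilon(\Lambda+\log(1/\varepsilon))$.
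\end{remark}

\subsection{Nearly optimal flows near the boundary}

We use two sets of parameters, where $B_0$ is a sufficiently large constant:
\begin{equation}\label{param}
\begin{aligned}
&\kappa=\tfrac23,&&B=(\log n)^3,&&\cE=(\Lambda^2n)^{1/3};\\
\text{or}\quad&\kappa=1,&&B=B_0,&&\cE=\Lambda+\log n.
\end{aligned}
\end{equation}
In both cases $B(\Lambda+\log n)\le C\cE$. Define
\[
\psi_r(z)\doteq\Big(\frac\Lambda n\Big)^\kappa+\sum_{i\in r}(z_i+B)^{-\kappa},\qquad\Psi(w)\doteq\sum_r\int_0^1\psi_r(z)\,dw_r .
\]
The tube around the $r$th count will have width $\psi_r^{-1/2}$, and its cost will be $\Psi$. Let
\[
\cD(w)\doteq nF(z/n)+A_B(w)-S
\]
be the excess of $w$ over the optimal value.

\begin{proposition}\label{p:excess}
Let $w$ be a $B$-flow with $|w(1)|\le C_1n$ and $A_B(w)<\infty$, and with $z(1)=ny$ in the pinned case. Then
\[
\cD(w)\ge-C\cE,\qquad\Psi(w)\le C\cE+CB^{-\kappa}\cD(w)^+ .
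\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{l:pert} with $\zeta=0$. Since $nF(\tilde z/n)+A_0(\tilde w)\ge S$, we obtain, for $2B/\theta\le s\le n/2$,
\begin{equation}\label{gain}
\frac12\sum_{r,i}a_{ri}\int\log\Big(1+\frac{\theta s}{2(z_i+B)}\Big)dw_r\le\cD(w)+Cs\Big(\Lambda+\log\frac ns\Big).
\end{equation}
The choice $s=2B/\theta$ gives the first claim.

For the second, note that $(\Lambda/n)^\kappa|w(1)|\le C\cE$ and that
\[
\sum_r(b_{ri}-a_{ri})\int(z_i+B)^{-\kappa}dw_r=\int(z_i+B)^{-\kappa}dz_i\le C\cE .
\]
So it suffices to bound $O\doteq\sum_{r,i}a_{ri}\int(z_i+B)^{-\kappa}dw_r$. If $\kappa=1$, the required bound is \eqref{gain} with $s=2B/\theta$, because $B/(z_i+B)\le2$.

Let $\kappa=2/3$. For $B/2\le h\le n/\Lambda$, \eqref{gain} with $s=4h/\theta$ gives
\[
\sum_{r,i}a_{ri}\int\one_{\{z_i+B\le h\}}dw_r\le C\cD(w)^++Ch\Big(\Lambda+\log\frac nh\Big).
\]
If $4h/\theta>n/2$, this holds trivially because $|w(1)|\le C_1n$. Multiply by $h^{-2/3}$ and sum over those $h=2^{-j}n/\Lambda$, $j\ge0$, that are at least $B/2$. The result is at most $CB^{-2/3}\cD(w)^++C\Lambda(n/\Lambda)^{1/3}$. The part of $O$ where $z_i+B>n/\Lambda$ is at most $Cn(\Lambda/n)^{2/3}=C\cE$.
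\end{proof}

\section{Proof of the Upper Bound on Path Space}\label{s:upper}

In this section we use the first line of \eqref{param}. We associate with each realization of $N$ a nearby flow, in such a way that the exponential of its entropy has a small integral.

\subsection{Smoothing a point configuration}

\begin{lemma}\label{l:tree}
Let $b,m\ge1$ be integers. Divide an interval of length $\Delta$ into $b$ spacings by $b-1$ independent uniform points, and let $\nu$ spread unit mass uniformly over each spacing. There is a piecewise constant density $\pi$ of mass $b$, depending measurably on the points, whose distribution function is within $Cm$ of that of $\nu$, and such that
\[
Y\doteq\int\pi\log\frac{\pi\Delta}b\quad\text{satisfies}\quad\E e^Y\le e^{Cb/m^2}.
\]
\end{lemma}

\begin{proof}
Form a binary tree by repeatedly splitting the list of spacings into two nearly equal halves. A node $Q$ is an interval made of $b_Q$ spacings. If its children are $Q'$ and $Q''$, let $U_Q=|Q'|/|Q|$ be the ratio of lengths. These ratios are independent, with laws $\mathrm{Beta}(b_{Q'},b_{Q''})$. Put
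\[
\xi_Q=b_{Q'}\log\frac{b_{Q'}}{b_QU_Q}+b_{Q''}\log\frac{b_{Q''}}{b_Q(1-U_Q)}.
\]
As a function of $u=\log(U_Q/(1-U_Q))$, $\xi_Q$ is convex and has minimum $0$ at some point $u_0$. The density of $u$ is proportional to $e^{-\xi_Q}$. If $u_1>u_0$ and $\xi_Q(u_1)=t$, convexity gives $\xi_Q(u_1+v)\ge t+\xi_Q(u_0+v)$ for $v\ge0$, and likewise to the left of $u_0$. Hence $\Pp(\xi_Q>t)\le e^{-t}$.

Set $\beta_Q=b_Q/m^2$ and $\tau_Q=\min(\beta_Q^{-1/4},\beta_Q^{-3/4})$. Working up from the leaves, we construct a density $\pi_Q$ of mass $b_Q$ on $Q$. Write $Y_Q=\int_Q\pi_Q\log(\pi_Q|Q|/b_Q)$. On a leaf, $\pi_Q$ is uniform. At an internal node, the sum $\pi_{Q'}+\pi_{Q''}$ has entropy $\hat Y=Y_{Q'}+Y_{Q''}+\xi_Q$. Let $\pi_Q$ be its mixture with the uniform density of the same mass, the latter having weight $\min(1,\tau_Q/\sqrt{\hat Y})$.

By Pinsker's inequality, this step moves the distribution function by at most
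\[
\tau_Q\sqrt{b_Q}=m\min(\beta_Q^{1/4},\beta_Q^{-1/4}),
\]
and only inside $Q$. Along a branch, $b_Q$ is multiplied by at most $2/3$ at each step. So the total displacement is at most $Cm$.

Let $f_\tau(t)=(t-\tau\sqrt t)^+$, a nondecreasing $1$-Lipschitz function. By convexity of the entropy,
\[
Y_Q\le f_{\tau_Q}(\hat Y)\le Y_{Q'}+Y_{Q''}+f_{\tau_Q}(\xi_Q).
\]
Thus $Y\le\sum_Qf_{\tau_Q}(\xi_Q)$, a sum of independent terms. The tail bound gives
\[
\E e^{f_\tau(\xi_Q)}\le1+\int_{\tau^2}^\infty e^{-\tau\sqrt t}\,dt=1+2(1+\tau^{-2})e^{-\tau^2}.
\]
For $\tau=\tau_Q$, the logarithm of this is at most $C(1+\log\beta_Q)$ if $\beta_Q\ge1$, and at most $4\exp(-\beta_Q^{-1/2})$ otherwise. At most $2b/2^l$ nodes have $b_Q\in[2^l,2^{l+1})$. Summing over $l$ gives $\log\E e^Y\le Cb/m^2$.
\end{proof}

Points $0<T_1<\dots<T_k<1$, with $0\le k\le C_1n$, cut $[0,1]$ into $k+1$ spacings. A \emph{profile} $\Pi$ is a partition of the indices of the spacings into blocks of consecutive indices, together with an integer width in $[1,n]$ for each block. If the blocks have sizes $b_1,\dots,b_p$ and widths $m_1,\dots,m_p$, put
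\[
\|\Pi\|\doteq\sum_{j=1}^p\Big(\frac{b_j}{m_j^2}+\log n\Big).
\]
There are at most $(Cn^2)^p$ profiles with $p$ blocks, so $\sum_\Pi e^{-4\|\Pi\|}\le1$.

\begin{lemma}\label{l:profile}
Given $k$ and $\Pi$, one can associate measurably with the points a piecewise linear nondecreasing $w$ with $w(0)=0$ and $w(1)=k$. It is within $Cm_j$ of the counting function of the points on the $j$th block, and
\[
\int\exp\Big(\int_0^1(\dot w\log\dot w-\dot w)\,dt\Big)dT_1\cdots dT_k\le e^{C\|\Pi\|}.
\]
\end{lemma}

\begin{proof}
Let $\Delta_j$ be the length of block $j$. Apply Lemma \ref{l:tree} there, obtaining $\pi_j$ and $Y_j$, and let $\dot w=(1-1/(pb_j))\pi_j$ on that block. The total mass is $\sum_jb_j-1=k$. The rescaling moves the distribution function by at most $1$. The integral of $\dot w\log\dot w$ over block $j$ is at most $Y_j+(b_j-1/p)\log(b_j/\Delta_j)$.

Given the lengths, the interior points of the blocks are independent and uniform, and they range over a set of volume $\prod_j\Delta_j^{b_j-1}/(b_j-1)!$. Since $b^be^{-b}/(b-1)!\le b$, the integral in the statement is at most
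\[
e\prod_j\big(b_je^{Cb_j/m_j^2}\big)\int_{\sum\Delta_j=1}\prod_j\Delta_j^{1/p-1}\,d\Delta .
\]
The last integral is a Dirichlet integral, and it is at most $p^p$. Finally, $b_j,p\le C_1n+1$.
\end{proof}

\subsection{Comparison with the action}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:path}]
By \eqref{C1}, and since there are only polynomially many possibilities, it suffices to bound the contribution to $Z$ of one event $\{N(1)=k\}$ with $|k|\le C_1n/2$. In the pinned case $Vk=n(y-x)$. On this event the jump times have Lebesgue density $n^{|k|}e^{\hat G(N)}$, where
\[
\hat G(N)=\sum_r\int\log\hat\lambda_r(X(t-))\,dN_r-n\sum_r\int\hat\lambda_r(X)\,dt .
\]
Define $G(N)$ in the same way with $\lambda_{r,B}$ in place of $\hat\lambda_r$. For a flow, define $G(w)$ by replacing $(N,X)$ with $(w,z)$. By \eqref{hat}, $\hat G(N)\le G(N)+C(B+n\delta_n)$. We consider only configurations of positive density.

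\emph{Step 1: choice of profiles.} Let $\Psi_t(N)=\sum_r\int_{(0,t]}\psi_r(X(u-))\,dN_r(u)$. Call the intervals on which $\lfloor B^{-1/3}\Psi_t(N)\rfloor$ is constant \emph{periods}. Their number is $P\le1+\Psi_1(N)/\log n$. A jump of type $r$ changes each $\log(X_i+B)$ by at most $CB^{-1/3}\psi_r(X)$. Hence each $\psi_r(X)$ varies by a bounded factor during a period.

Define a profile $\Pi_r$ for the jumps of type $r$ as follows. The spacings contained in a given period form one block, whose width is $\lceil\psi_r(X)^{-1/2}\rceil$ evaluated at the start of the period. Each other spacing is a block of width $1$. There are at most $2P$ blocks. Charging each spacing except the last to the jump that ends it, we get
\begin{equation}\label{weight}
\sum_r\|\Pi_r\|\le C\big(\Psi_1(N)+\log n\big).
\end{equation}

Let $w_r$ be given by Lemma \ref{l:profile}. Then $|w_r-N_r|\le C\psi_r(X)^{-1/2}$, and so $|z_i-X_i|\le C\min(n/\Lambda,X_i+B)^{1/3}$. Since $B$ is large, $w$ is a $B$-flow, and $z_i(t)+B$, $X_i(t)+B$ and $X_i(t-)+B$ are comparable. Therefore
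\begin{equation}\label{close}
|w_r-N_r|\le C\psi_r(z)^{-1/2},\qquad|z_i(t)-X_i(t\pm)|\le C\min(n/\Lambda,z_i(t)+B)^{1/3}.
\end{equation}

\emph{Step 2: comparison.} Let $f_r=\log\lambda_{r,B}$, and note that $|dz_i|\le K\sum_{r':\,i\in r'}dw_{r'}$. By \eqref{close}, for $\phi=f_r$ and for $\phi=\psi_r$,
\[
|N_r-w_r|\,|d\phi(z)|\le C\Big(\frac\Lambda n\Big)^{2/3}|dz|+C\sum_{i\in r}(z_i+B)^{-2/3}|dz_i|\le C\sum_{r'}\psi_{r'}(z)\,dw_{r'}.
\]
Since $N_r-w_r$ vanishes at $0$ and $1$, integration by parts gives
\[
\Big|\int\phi(z)\,d(N_r-w_r)\Big|\le C\Psi(w).
\]
The choice $\phi=\psi_r$ shows that $\sum_r\int\psi_r(z)\,dN_r\le C\Psi(w)$, and hence that $\Psi_1(N)\le C\Psi(w)$.

Next, \eqref{close} gives $|f_r(X(t-))-f_r(z(t))|\le C\psi_r(z(t))$. It also shows that $n\lambda_{r,B}$ and $nF$ change by at most $C\Lambda(n/\Lambda)^{1/3}=C\cE$ when $X$ is replaced by $z$. Together with the choice $\phi=f_r$, this yields
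\[
G(N)-nF(\mu^n)\le G(w)-nF(z/n)+C\big(\Psi(w)+\cE\big).
\]

\emph{Step 3: integration.} Put $\mathcal H_r=\int(\dot w_r\log\dot w_r-\dot w_r)\,dt$. Then $A_B(w)=\sum_r\mathcal H_r-|k|\log n-G(w)$. Let $C'$ be $4$ plus the constant in Lemma \ref{l:profile}. By Step 2 and \eqref{weight},
\[
n^{|k|}e^{\hat G(N)-nF(\mu^n)}\le\exp\Big(-S-\cD(w)+C\big(\Psi(w)+\cE+n\delta_n\big)\Big)\prod_re^{\mathcal H_r-C'\|\Pi_r\|}.
\]
By Proposition \ref{p:excess}, and because $B\to\infty$, we have $-\cD(w)+C\Psi(w)\le C\cE$ for large $n$. Now integrate over the configurations that produce a given family of profiles, and sum over the families. By Lemma \ref{l:profile}, the product over $r$ contributes at most $1$. Hence $\log Z\le-S+C(\cE+n\delta_n)$.
\end{proof}

\section{Proof of the Lower Bounds}\label{s:lower}

We prove the lower bounds of Theorems \ref{t:path} and \ref{t:local} together. They correspond to the two lines of \eqref{param}.

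\subsection{A variational inequality}

The process $N$ lives on the vectors $l\in\Z_+^\cR$ with $nx+Vl\in n\cS_n$. It jumps from $l$ to $l+e_r$ at rate $\nu_r(l)\doteq n\hat\lambda_r(nx+Vl)$. A \emph{lattice flow} from $k^0$ to $k^1$ on $[t_0,t_1]$ consists of probability vectors $\pi_t$ on a finite set of such $l$, absolutely continuous in $t$, and integrable fluxes $j^r_t(l)\ge0$, such that
\[
\dot\pi_t(l)=\sum_r\big(j^r_t(l-e_r)-j^r_t(l)\big)
\]
and $\pi_{t_0},\pi_{t_1}$ are the point masses at $k^0,k^1$. Its cost is
\begin{equation}\label{cost}
\cC\doteq\int_{t_0}^{t_1}\sum_{l,r}\Big(j^r_t(l)\log\frac{j^r_t(l)}{\pi_t(l)\nu_r(l)}-j^r_t(l)+\pi_t(l)\nu_r(l)\Big)dt .
\end{equation}

\begin{lemma}\label{l:gibbs}
Given $N(t_0)=k^0$, with probability at least $e^{-\cC}$ we have $N(t_1)=k^1$ and $\pi_t(N(t))>0$ for almost every $t\in[t_0,t_1]$.
\end{lemma}

\begin{proof}
Assume that $\cC<\infty$. For $\varepsilon>0$ let
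\[
g_t(l)=\E\Big[\big(\one_{\{N(t_1)=k^1\}}+\varepsilon\big)\exp\Big(-\frac1\varepsilon\int_t^{t_1}\one_{\{\pi_u(N(u))=0\}}du\Big)\,\Big|\,N(t)=l\Big].
\]
Put $R=g_t(l+e_r)/g_t(l)$. The killing term in the backward equation vanishes on the support of $\pi_t$. Hence
\begin{equation}\label{deriv}
\frac d{dt}\sum_l\pi_t(l)\log g_t(l)=\sum_{l,r}\big(j^r_t(l)\log R-\pi_t(l)\nu_r(l)(R-1)\big).
\end{equation}
Maximizing each summand over $R$ gives the summand in \eqref{cost}. So $\log g_{t_0}(k^0)\ge-\cC$, and we let $\varepsilon\to0$.
\end{proof}

\subsection{Randomized rounding}

\begin{lemma}\label{l:round}
Let $k\ge1$ be an integer, and let $H$ be $1$-Lipschitz on $[0,k]$ with $1\le H(u)\le1+\min(u,k-u)$. There are probability vectors $p(u,\cdot)$ and, for almost every $u$, $\tilde p(u,\cdot)$ on $\{0,\dots,k\}$ with the following properties.

(i) $p$ is Lipschitz in $u$, is the point mass at $u$ for $u\in\{0,k\}$, and satisfies $\partial_up(u,l)=\tilde p(u,l-1)-\tilde p(u,l)$.

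(ii) Both vectors are supported in $\{l:|l-u|\le2\sqrt{H(u)}\}$. The mean of $p$ is $u$, and that of $\tilde p$ is $u+O(1)$.

(iii) The relative entropy $R(u)=\sum_l\tilde p\log(\tilde p/p)$ satisfies $\int_0^kR\,du\le C+C\int_0^kdu/H$.
\end{lemma}

\begin{proof}
Let $m(u)=\frac12\min(\sqrt{H(u)},u,k-u)$. Then $|m'|\le\frac12$ and $|mm'|\le C$, and $m=\frac12\sqrt H$ on $[2,k-2]$. Let $\Xi$ have density proportional to $((1-\xi^2)^+)^2$, and set $Y=u+m(u)\Xi$. Define
\[
p(u,l)=\E(1-|Y-l|)^+,\qquad\tilde p(u,l)=\E\big[(1+m'(u)\Xi)\one_{\{l<Y<l+1\}}\big].
\]
Properties (i) and (ii) follow by differentiation and the symmetry of $\Xi$. In particular, the mean of $\tilde p$ is within $1$ of $\E[(1+m'\Xi)Y]=u+mm'\E\Xi^2$.

For (iii), let $E_l=\{l<Y<l+1\}$. We have $\tilde p(u,l)\le2\Pp(E_l)$ and $p(u,l)\ge\E[(l+1-Y)\one_{E_l}]$. Jensen's inequality gives
\begin{equation}\label{crude}
\tilde p\log\frac{\tilde p}p\le2\,\E\Big[\one_{E_l}\log\frac2{l+1-Y}\Big].
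\end{equation}
For fixed $\Xi$ we have $\partial_uY\in[\frac12,\frac32]$. Summing \eqref{crude} over $l$ therefore shows that the integral of $R$ over any interval of length $2$ is at most $C$. This takes care of the two ends of $[0,k]$.

Let $u\in[2,k-2]$, so that $m\ge\frac12$. The density $\varphi$ of $Y$ is at most $C/m$, and $\sqrt\varphi$ is $Cm^{-3/2}$-Lipschitz. Let $M_l=\max_{[l-1,l+1]}\varphi$, and let $C''$ be a large constant. We bound the terms $\tilde p\log(\tilde p/p)-\tilde p+p$, whose sum is $R(u)$.

If $M_l\le C''m^{-3}$, the term is at most $CM_l\le Cm^{-3}$ by \eqref{crude}. Otherwise $\varphi\ge M_l/2$ on $[l-1,l+1]$, so $p\ge M_l/2$, and
\[
|\tilde p-p|\le C\sqrt{M_l}\,m^{-3/2}+|m'|M_l .
\]
The term is then at most $(\tilde p-p)^2/p\le Cm^{-3}$. At most $Cm$ terms are nonzero, so $R(u)\le C/m^2\le C/H(u)$.
\end{proof}

The width of the rounding has to vary slowly as a function of the count. The next lemma arranges this.

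\begin{lemma}\label{l:env}
Let $w$ and $h$ be absolutely continuous on $[t_0,t_1]$. Suppose that $w$ is nondecreasing from $0$ to an integer $k\in[1,C_1n]$, and that $1\le h\le n$. Then there is $H$ as in Lemma \ref{l:round} with $H(w(t))\le h(t)$ for all $t$ and
\[
\int_0^k\frac{du}H\le C\log n+2\int_{t_0}^{t_1}\frac{dw+|dh|}h .
\]
\end{lemma}

\begin{proof}
Take $H(u)=\min\{1+u,\ 1+k-u,\ \min_t(h(t)+|u-w(t)|)\}$. The first two entries contribute $C\log n$ to the integral. At $u=w(t)$ the third entry is $\min(H^+(t),H^-(t))$, where
\[
H^+(t)=w(t)+\min_{t'\le t}(h-w)(t')\in[1,n]
\]
and $H^-$ is defined symmetrically with $t'\ge t$. The nonnegative measure $dw-dH^+$ is carried by $\{H^+=h\}$ and is at most $dw+|dh|$. Hence
\[
\int\frac{dw}{H^+}\le\int d\log H^++\int\frac{dw+|dh|}h\le\log n+\int\frac{dw+|dh|}h .
\]
The same bound holds for $H^-$ by time reversal.
\end{proof}

\subsection{Completion of the proof}

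\begin{proof}[Proof of the lower bound in Theorem \ref{t:path} and of Theorem \ref{t:local}(b)]
Take a $0$-flow with the required endpoint for which $nF+A_0\le S+1$. Apply Lemma \ref{l:pert} to it, with $s$ the least multiple of $p_0$ that is at least $2B/\theta$. Choose $\zeta$ of bounded norm so that the new flow ends at an integer vector. In the pinned case we need $\zeta\in\ker V$. Such a $\zeta$ exists by \eqref{lattice}, because $\ker V$ is spanned by integer vectors. For $B_0$ large, $|\zeta|\le c_1s$.

From now on $w$ and $z$ denote the new flow and its trajectory. By \eqref{pert} and Proposition \ref{p:excess},
\begin{equation}\label{near}
nF(z/n)+A_0(w)\le S+C\cE,\qquad\Psi(w)\le C\cE .
\end{equation}
The vectors $w(t_0)$ and $w(t_1)$ are integer, each $w_r(t_1)-w_r(t_0)$ is positive, and $z_i\ge B$ on $[t_0,t_1]$. Write $A_0^{[t,t']}$ for the part of $A_0(w)$ that comes from $[t,t']$.

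\emph{The end intervals.} On $[0,t_0]$ we require that exactly the $b=s|q^1|$ transitions of Lemma \ref{l:guide}(ii) occur, in the order given there. If $b=0$ there is nothing to do. Each of them has rate at least $cn^{1-K}$, and $\|X-z\|\le Cs$ meanwhile. So this event has probability at least
\[
\frac{(cn^{1-K}t_0)^b}{b!}\exp\Big(-n\sum_r\int_0^{t_0}\lambda_{r,0}(z)\,dt-C(\Lambda s+n\delta_n)\Big).
\]
By the log-sum inequality,
\[
A_0^{[0,t_0]}\ge b\log\frac b{Cnt_0}-b+n\sum_r\int_0^{t_0}\lambda_{r,0}(z)\,dt .
\]
Since $s(\Lambda+\log n)\le C\cE$, the probability is at least $\exp(-A_0^{[0,t_0]}-C(\cE+n\delta_n))$. The interval $[t_1,1]$ is treated in the same way.

\emph{The middle interval.} For each $r$, apply Lemma \ref{l:env} to $w_r-w_r(t_0)$ and $h_r=1/\psi_r(z)$. We have
\[
\frac{|dh_r|}{h_r}\le\sum_{i\in r}\frac{|dz_i|}{z_i+B}\le C\sum_{r'}\psi_{r'}(z)\,dw_{r'} .
\]
So by \eqref{near} the resulting $H_r$ satisfies $\int du/H_r\le C\cE$. Let $p_r,\tilde p_r,R_r$ be given by Lemma \ref{l:round}, with both arguments translated by $w_r(t_0)$. Put
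\[
\pi_t(l)=\prod_rp_r(w_r(t),l_r),\qquad\tilde\pi^r_t(l)=\tilde p_r(w_r(t),l_r)\prod_{r'\ne r}p_{r'}(w_{r'}(t),l_{r'}),\qquad j^r_t=\dot w_r\tilde\pi_t^r .
\]
On the supports of $\pi_t$ and $\tilde\pi^r_t$, the point $z'=nx+Vl$ satisfies
\begin{equation}\label{tube}
|z'_i-z_i|\le C\min(n/\Lambda,z_i+B)^{\kappa/2}\le z_i/4,
\end{equation}
provided that $B_0$ and $n$ are large. Moreover, $z'-z$ has mean zero under $\pi_t$ and bounded mean under $\tilde\pi^r_t$. Thus $(\pi,j)$ is a lattice flow from $w(t_0)$ to $w(t_1)$. Its cost is
\[
\cC=\sum_r\int_{t_0}^{t_1}\Big(\dot w_r\log\frac{\dot w_r}n-\dot w_r+\dot w_rR_r(w_r)-\dot w_r\,\E_{\tilde\pi^r_t}\log\hat\lambda_r(z')+n\,\E_{\pi_t}\hat\lambda_r(z')\Big)dt .
\]
The terms containing $R_r$ contribute at most $C\cE$. We claim that
\begin{equation}\label{taylor}
\begin{aligned}
\E_{\tilde\pi^r_t}\log\hat\lambda_r(z')&\ge\log\lambda_{r,0}(z)-C(\psi_r(z)+\delta_n),\\
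n\,\E_{\pi_t}\hat\lambda_r(z')&\le n\lambda_{r,0}(z)+C(\cE+n\delta_n).
\end{aligned}
\end{equation}
Replacing $\log\hat\lambda_r(z')$ by $\log\lambda_{r,0}(z')$ costs at most $C(\delta_n+\sum_{i\in r}1/z_i)$, and $\hat\lambda_r\le\lambda_{r,0}+C\delta_n$. So we may work with $\lambda_{r,0}$.

For $\kappa=2/3$, the claim follows from \eqref{tube} and the Lipschitz bounds, as in Section \ref{s:upper}. For $\kappa=1$ we use Taylor's formula. In the first inequality, the bound on the mean shows that the linear term is at most $C(\Lambda/n+\sum_{i\in r}1/z_i)$ in absolute value. By \eqref{tube}, the remainder is at most
\[
C\Big(\frac\Lambda n\Big)^2\|z'-z\|^2+C\sum_{i\in r}\frac{(z_i'-z_i)^2}{z_i^2}\le C\psi_r(z).
\]
In the second inequality, the linear term vanishes and the remainder is at most $Cn(\Lambda/n)^2(n/\Lambda)=C\Lambda$. This proves \eqref{taylor}. By \eqref{near}, it follows that $\cC\le A_0^{[t_0,t_1]}+C(\cE+n\delta_n)$.

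\emph{Conclusion.} Lemma \ref{l:gibbs} and the Markov property give an event of probability at least $\exp(-A_0(w)-C(\cE+n\delta_n))$ on which $X(1)=z(1)$. On this event $\|X-z\|_\infty\le C((n/\Lambda)^{\kappa/2}+s)$, by \eqref{tube} and right continuity. Hence $nF(\mu^n)\le nF(z/n)+C\cE$ when $\kappa=2/3$, while $F=0$ when $\kappa=1$. By \eqref{near}, $\log Z\ge-S-C(\cE+n\delta_n)$.
\end{proof}

\section{The Locally Uniform Upper Bound}\label{s:local}

We use the superposition principle \cite[Theorem 3.4]{AC} in the following form. Let $(\varrho_t)_{t\in[0,1]}$ be a weakly continuous family of probability measures on $\R^\cR$ that solves $\partial_t\varrho+\operatorname{div}(\mathsf v\varrho)=0$, where $\mathsf v$ is Borel and $\iint|\mathsf v|\,d\varrho_t\,dt<\infty$. Then there is a random absolutely continuous path $W$ such that $W(t)$ has law $\varrho_t$ for every $t$, and $\dot W=\mathsf v(t,W)$ almost everywhere.

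\begin{proof}[Proof of Theorem \ref{t:local}(a)]
Let $B=B_0$. As in Section \ref{s:upper}, it suffices to bound $Z_k=\Pp(N(1)=k)$ when $Z_k>0$, $|k|\le C_1n/2$ and $Vk=n(y-x)$.

\emph{Step 1: the bridge.} Let $f_t(l)=\Pp(N(t)=l)$ and $g_t(l)=\Pp(N(1)=k\mid N(t)=l)$. Then
\[
\pi_t(l)=f_t(l)g_t(l)/Z_k,\qquad j^r_t(l)=f_t(l)\nu_r(l)g_t(l+e_r)/Z_k
\]
define a lattice flow from $0$ to $k$, with $\int\sum_lj^r_t(l)\,dt=k_r$. For $0<t<1$ the support of $\pi_t$ does not depend on $t$, and $j^r_t(l)>0$ implies that both $l$ and $l+e_r$ belong to it. All these functions are analytic in $t$, so the logarithms below are integrable.

Identity \eqref{deriv} holds for this $g$, and here $R=j^r_t(l)/(\pi_t(l)\nu_r(l))$. Integrating it gives $\cC=-\log Z_k$. Since $\sum_l\pi_t\log\pi_t$ vanishes at both ends, differentiating it gives
\begin{equation}\label{rev}
\int_0^1\sum_{l,r}j^r_t(l)\log\frac{\pi_t(l+e_r)}{\pi_t(l)}\,dt=0 .
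\end{equation}

\emph{Step 2: interpolation.} For a point $l+\tau$ with $\tau\in[0,1)^\cR$, set
\[
\varrho_t(l+\tau)=\pi_t(l),\qquad\mathsf J^r_t(l+\tau)=(1-\tau_r)j^r_t(l-e_r)+\tau_rj^r_t(l).
\]
The normal component of $\mathsf J$ is continuous across the faces of the cubes, so $\partial_t\varrho+\operatorname{div}\mathsf J=0$. Also, $\mathsf J=0$ where $\varrho=0$. Let $W$ be the random path associated with $\mathsf v=\mathsf J/\varrho$. By convexity of $q\log q$ and then \eqref{rev},
\begin{align*}
\E\sum_r\int\dot W_r\log\dot W_r\,dt&\le\frac12\int\sum_{l,r}j^r_t(l)\Big(\log\frac{j^r_t(l)}{\pi_t(l)}+\log\frac{j^r_t(l)}{\pi_t(l+e_r)}\Big)dt\\
&=\int\sum_{l,r}j^r_t(l)\log\frac{j^r_t(l)}{\pi_t(l)}\,dt .
\end{align*}
Thus the interpolation loses nothing in the entropy term.

\emph{Step 3: the rates.} Let $w=W-W(0)$ and $z=nx+Vw$. When $W(t)$ lies in the cube at $l$, the point $z(t)$ is within a bounded distance of $nx+Vl$ and of each $nx+V(l-e_r)$. So for $B_0$ large, $w$ is a $B$-flow, and
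\[
n\lambda_{r,B}(z)\ge e^{-C(\Lambda/n+\delta_n)}\nu_r(l'),\qquad n\lambda_{r,B}(z)\le\nu_r(l)+C(\Lambda+n\delta_n),
\]
for each $l'\in\{l,l-e_r\}$ that is a possible value of $N$. Use the first inequality with the appropriate $l'$ for each of the two terms of $\mathsf J^r$. Together with Step 2, this gives
\[
\E A_B(w)\le\cC+C(\Lambda+n\delta_n).
\]

Choose a realization for which $A_B(w)$ satisfies this bound. It has $|w_r(1)-k_r|\le1$ for all $r$. Apply Lemma \ref{l:pert} with $s=2B/\theta$ and $\zeta=(1-s/n)(k-w(1))$, which is permitted when $B_0$ is large. We obtain a $0$-flow from $nx$ to $ny$, and therefore
\[
nJ(x,y)\le-\log Z_k+C(\Lambda+\log n+n\delta_n).\qedhere
\]
\end{proof}

\section{Proof of Optimality}\label{s:opt}

\begin{proof}[Proof of Theorem \ref{t:opt}(a)]
Let $\gamma$ solve $\dot\gamma=\sum_rv_r\lambda_r(\gamma)$ with $\gamma(0)=x$. Its coordinates are bounded below, since $\dot\gamma_i\ge-C\gamma_i$. Take $F=\min(1,\Lambda\|\cdot-\gamma\|_\infty)$, so that the infimum of $F+I$ is $0$. Let $m=(n/\Lambda)^{1/3}$.

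While $\|X-n\gamma\|\le m$, the drift of $X$ differs from $n\dot\gamma$ by at most $Cm$. So the martingale part of $X$ has increments at most $Cm$ up to and including the exit from this tube. Meanwhile its predictable quadratic variation grows at rate at least $cn$. By optional stopping, from any time and state in the tube, the expected further time spent in it before the first exit is at most $Cm^2/n$. By Markov's inequality, the process stays in the tube for a further time $2Cm^2/n$ with probability at most $\frac12$. Hence
\[
\E_xe^{-nF(\mu^n)}\le e^{-\Lambda m}+2^{-\lfloor n/(2Cm^2)\rfloor}.
\]
Both $\Lambda m$ and $n/m^2$ equal $(\Lambda^2n)^{1/3}$.
\end{proof}

The example for part (b) is a ground state estimate; an argument of this type is also used for diffusions in \cite{Mu}.

\begin{proof}[Proof of Theorem \ref{t:opt}(b)]
For $\alpha=2$ let both rates equal $1$. Then $J(x,x)=0$. Also, $n\mu_1^n(1)$ is a sum of independent Bernoulli variables with total variance of order $n$. So the probability is $O(n^{-1/2})$.

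Let $\alpha<2$, and use the coordinate $\xi=x_1-\frac12$. Choose positive rates of class $C^\alpha$, proportional to a small parameter $\tau$, such that for $|\xi|\le\frac14$ the process $\xi$ steps up at rate $4n\tau(1+|\xi|^\alpha)$ and down at rate $n\tau(1+|\xi|^\alpha)$. The constant path gives $J(x,x)\le(\sqrt{4\tau}-\sqrt\tau)^2=\tau$. Leaving $[-\frac14,\frac14]$ requires $n/4$ jumps, and the total rate is at most $C\tau n$. We fix $\tau\le\frac12$ so small that this event has probability at most $e^{-n}$.

Let $\varepsilon=An^{-2/(2+\alpha)}$ for a large constant $A$, and put
\[
\chi(\xi)=1+e^{-\xi^2/\varepsilon^2},\qquad\phi(\xi)=2^{-n\xi}\chi(\xi),\qquad D(\xi)=\chi(\xi+\tfrac1n)+\chi(\xi-\tfrac1n)-2\chi(\xi).
\]
For $|\xi|\le\frac14$ the generator $\mathcal L_n$ satisfies
\[
\mathcal L_n\phi=-n\tau(1+|\xi|^\alpha)(1-2D/\chi)\,\phi .
\]
If $|\xi|\le\varepsilon/4$, then $D\le-c(n\varepsilon)^{-2}$ for large $n$. Otherwise $|\xi|^\alpha\ge(\varepsilon/4)^\alpha$ and $|D|\le C(n\varepsilon)^{-2}$. The ratio of $\varepsilon^\alpha$ to $(n\varepsilon)^{-2}$ is $A^{2+\alpha}$. So for $A$ large and some $c'>0$,
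\[
\mathcal L_n\phi\le-\omega_n\phi\quad\text{on }[-\tfrac14,\tfrac14],\qquad\omega_n\doteq n\tau+c'n^{\frac{2-\alpha}{2+\alpha}}.
\]
Thus $e^{\omega_nt}\phi(\xi(t))$, stopped on leaving this interval, is a positive supermartingale. It follows that $\Pp_x(\mu^n(1)=x)\le e^{-\omega_n}+e^{-n}$. Since $nJ(x,x)\le n\tau$, the claim follows.
\end{proof}

\end{document}
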